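\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pline}{{{\mathbb P}^1}}
\newcommand{\proj}{{{\mathbb P}^2}}
\newcommand{\ball}{{\mathbf B_{\mathbf 2}}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\Nar}{N_{\rm ar}}
\newcommand{\Nna}{N_{\rm na}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}
\title{Counting Ball-Quotient Orbifolds on the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We count the orbifolds on $\proj$ which are uniformized by the complex 2-ball $\ball$ and whose locus has degree at most $d$. The number of those with an arithmetic lattice is $e^{\Theta(d)}$. We also construct infinite series with non-arithmetic lattices, and show that the number of non-arithmetic examples lies between $e^{cd}$ and $e^{Cd\log d}$.
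\end{abstract}
\maketitle

\section{Introduction}
Let $B=b_1B_1+\dots+b_nB_n$ be a divisor on $\proj$, where the $B_i$ are distinct irreducible curves and the weights $b_i$ are at least $2$. The orbifold $(\proj,B)$ is \textit{uniformized by the ball $\ball$} if there is a lattice $\Gamma\subset\PU(2,1)$ such that $\ball/\Gamma$ is the complement in $\proj$ of a finite, possibly empty, set of cusps, and $B$ is the branch divisor of the quotient map. The curve $|B|:=\bigcup B_i$ is the \textit{locus} of the orbifold. Examples supported on line arrangements go back to the work of Hirzebruch and his school~\cite{bhh}. They can be recognized by the equality $c_1^2=3e$ between the orbifold Chern numbers~\cite{kns}.

Uluda\u g~\cite[Theorem 1]{uludag} proved that there are infinitely many such orbifolds. His series is obtained by iterating coverings $\proj\to\proj$ of degree four. The degree of the locus grows geometrically along it, so that it has $O(\log d)$ members of degree at most $d$, and all its lattices are arithmetic. A non-arithmetic example is supported on Klein's arrangement of 21 lines: it appears in~\cite{bhh}, and Deraux~\cite{deraux} related it to one of the lattices of~\cite{dpp}. Recently Tan~\cite{tan} showed that there are exactly two examples without cusps whose components are smooth and pairwise transversal, and raised the problem of a classification without this hypothesis on the locus.

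In this article we estimate how many orbifolds such a classification must contain. Let $\Nar(d)$ (respectively $\Nna(d)$) be the number of isomorphism classes of orbifolds on $\proj$, with locus of degree at most $d$, which are uniformized by $\ball$ with an arithmetic (respectively non-arithmetic) lattice. No condition is imposed on the weights or on the singularities.

\begin{theorem}\label{main}
There exist infinite series of pairwise non-isomorphic orbifolds on $\proj$ uniformized by $\ball$, both with arithmetic and with non-arithmetic lattices. More precisely, there are constants $c,C>0$ such that for all large $d$
$$
e^{cd}\leq \Nar(d)\leq e^{Cd},\qquad e^{cd}\leq \Nna(d)\leq e^{Cd\log d}.
$$
\end{theorem}

The volume of such an orbifold is comparable to the square of the degree of its locus. Hence the number of arithmetic examples of volume at most $v$ is $\exp(\Theta(\sqrt v))$, and the number of all examples is $\exp(v^{1/2+o(1)})$. We do not know whether the factor $\log d$ can be removed. It can be removed in each commensurability class:

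\begin{theorem}\label{second}
(i) There is a constant $a>0$ such that for every $k\geq2$ there are at least $a\,2^k$ projectively inequivalent curves $D\subset\proj$ of degree $30k+6$ for which $(\proj,2D)$ is uniformized by $\ball$ with a non-arithmetic lattice. These lattices are all commensurable.\\
(ii) Any commensurability class of lattices in $\PU(2,1)$ gives at most $e^{C'd}$ orbifolds on $\proj$ with locus of degree at most $d$, where $C'$ depends only on the class.
\end{theorem}

The lower bounds are proved in Section~\ref{lower}. We lift orbifolds to coverings as in~\cite{uludag}, using the symmetric squares of rational maps, which Ueda~\cite{ueda} introduced in complex dynamics. In Section~\ref{fixed} we bound the number of coverings of a fixed orbifold. In Section~\ref{arith} we show that the arithmetic examples are coverings of finitely many orbifolds. The idea of deducing finiteness from the spectral gap of congruence groups is taken from~\cite{lmr} and~\cite{agol}; here the test functions come from the sections of $\mathcal O_\proj(m)$. The general upper bound is obtained in Section~\ref{schles} from the Schlesinger equations.

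\section{Orbifolds}
For a lattice $\Gamma\subset\PU(2,1)$, let $X_\Gamma$ be the normal projective surface obtained by adding the cusps to $\ball/\Gamma$ (see~\cite{mok} for the non-arithmetic case). An inclusion $\Gamma'\subset\Gamma$ of lattices induces a finite map $X_{\Gamma'}\to X_\Gamma$. A \textit{mirror} is the fixed disc of a complex reflection in $\Gamma$. The \textit{weight} of an irreducible curve in $X_\Gamma$ is the order of the isotropy group over its general point.

We call $\Gamma$ a \textit{plane lattice} if $X_\Gamma\simeq\proj$. Isomorphism classes of orbifolds on $\proj$ uniformized by $\ball$ correspond to conjugacy classes of plane lattices. By Chevalley's theorem the isotropy groups of a plane lattice are generated by reflections. Its cusps, where the local orbifold fundamental group is infinite, are singular points of the locus.

\medskip\noindent\textbf{Conventions.}
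For a plane lattice $\Gamma$ with orbifold $(\proj,B)$ put
$$
d:=\sum\deg B_i,\qquad \kappa:=-3+\sum(1-b_i^{-1})\deg B_i .
$$
Thus $\kappa>0$ is the degree of the orbifold canonical class, and $d/2-3\leq\kappa<d$. Fix an invariant K\"ahler metric on $\ball$. By proportionality there is a constant $c_0$ with
\begin{equation}\label{volume}
\vol(\ball/\Gamma)=c_0\kappa^2 .
\end{equation}
If $\pi:\ball\to\proj$ is the quotient map and $q$ is a common multiple of the weights, there is a $\Gamma$-equivariant isomorphism
\begin{equation}\label{canonical}
\pi^*\mathcal O(q\kappa)\simeq K_\ball^{\otimes q}.
\end{equation}
We shall use B\'ezout's inequality in the following form (see~\cite{heintz}): a subset of $\C^N$ defined by any number of polynomial equations of degree at most $\delta$ has at most $\delta^N$ irreducible components.

\begin{lemma}\label{lifting}
Let $\Gamma$ be a lattice and $f:\proj\to X_\Gamma$ a finite map. Suppose that the ramification index $r$ of $f$ along each irreducible curve $E$ divides the weight $b$ of $f(E)$. Then $f$ is the map $X_{\Gamma'}\to X_\Gamma$ of a plane lattice $\Gamma'\subset\Gamma$, and $E$ has weight $b/r$. Two such maps give conjugate subgroups of $\Gamma$ only if they differ by an automorphism of $\proj$.
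\end{lemma}
\begin{proof}
Let $W\subset\ball/\Gamma$ be the set of points with trivial isotropy. Its preimage in $\ball$ is the complement of the mirrors and of a discrete set. Hence the kernel of $\pi_1(W)\to\Gamma$ is normally generated by the elements $\mu^b$, where $\mu$ is a meridian of a curve of weight $b$. By purity $f$ is unbranched over $W$, and by hypothesis these elements act trivially on a fiber. So $f^{-1}(W)\to W$ is the covering defined by a subgroup $\Gamma'\subset\Gamma$ of finite index. The claims follow, since a finite covering of $W$ extends uniquely to a normal finite covering of $X_\Gamma$.
\end{proof}

The orbifold of $\Gamma'$ is called the \textit{lifting} along $f$. If $X_\Gamma=\proj$ and $f$ is given by forms of degree $k$, the Hurwitz formula shows that lifting multiplies $\kappa$ by $k$.

\begin{lemma}\label{weights}
The weights of all plane lattices are bounded by an absolute constant. If $d\geq9$ they are at most $6$.
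\end{lemma}
\begin{proof}
Suppose that $B_i$ has weight $b\geq7$, and let $H$ be a mirror over $B_i$. A reflection fixing a cusp induces a rotation of the same order in a plane crystallographic group, so its order is at most $6$. Hence $B_i$ contains no cusp, and its normalization is the quotient of $H$ by its stabilizer. Let $g$ be the genus of this quotient and $e_p$ the orders of its orbifold points. Put $\ell:=\frac13\kappa\deg B_i$. As $H$ is totally geodesic, its canonical bundle and its normal bundle have orbifold degrees $2\ell$ and $-\ell$. Since $\pi^*B_i$ is $b$ times the sum of the translates of $H$, we get
$$
2g-2+\sum_p(1-e_p^{-1})=2\ell,\qquad \frac{(\deg B_i)^2}{b}=-\ell+\sum_p\frac{n_p}{e_p},
$$
where $n_p$ is the number of other translates of $H$ through a point over $p$.

In a finite subgroup of $\PU(2)\simeq{\rm SO}(3)$, all rotations of order at least $7$ have the same axis. Therefore two distinct translates of $H$ which meet are orthogonal. So $n_p\leq1$, and $e_p\geq b$ when $n_p=1$. By the second equality there are more than $b\ell$ points with $n_p=1$. The first then gives $2\ell>-2+(b-1)\ell$, whence $b<3+6/\kappa$. If $d\geq9$ then $\kappa\geq3/2$, a contradiction. In general, $\kappa$ is bounded away from zero, because the finite sums of numbers of the form $1-1/b$ contain no infinite decreasing sequence.
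\end{proof}

\section{Coverings branched along a conic and its tangents}\label{lower}
Let $Q\subset\proj$ be a smooth conic, identified with $\pline$, and let $T_p$ be its tangent at $p$. Let $\psi:\pline\times\pline\to\proj$ be the double covering branched along $Q$. It is the quotient by the exchange of the factors, and it sends $\{p\}\times\pline$ to $T_p$, see~\cite[Lemma 2]{uludag}. For a rational map $\beta:\pline\to\pline$ of degree $k$, define $\beta^{(2)}:\proj\to\proj$ by
$$
\beta^{(2)}\circ\psi=\psi\circ(\beta\times\beta).
$$
This is a finite map, given by forms of degree $k$, and it restricts to $\beta$ on $Q$. Let $R_\beta$ be the closure of $\{\psi(x,y):x\neq y,\ \beta(x)=\beta(y)\}$. It contains no tangent of $Q$, and the preimage of $Q$ under $\beta^{(2)}$ is $Q\cup R_\beta$.

\begin{lemma}\label{sym}
The ramification index of $\beta^{(2)}$ is $2$ along the components of $R_\beta$. Along $T_p$ it is the local degree of $\beta$ at $p$. Along all other curves, including $Q$, it is $1$.
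\end{lemma}
\begin{proof}
The map $\psi$ ramifies only along the diagonal, and $\beta\times\beta$ only along the horizontal and vertical lines defined by the critical points of $\beta$. Compare the indices of the two sides of the defining equation.
\end{proof}

Call $\beta$ and $\beta'$ \textit{equivalent} if $\beta=\beta'\circ\alpha$ for a M\"obius map $\alpha$.

\begin{lemma}\label{words}
Given six points of $\pline$ and $k\geq2$, there are at least $2^{k-2}$ inequivalent rational maps of degree $k$ with all critical values among these points and all local degrees at most $2$.
\end{lemma}
\begin{proof}
There are $3\cdot2^{k-2}$ words $w_1\cdots w_{k-1}$ in the letters $1,2,3$ whose adjacent letters are distinct. Given such a word, let $\tau_i$ be the product of the disjoint transpositions $(j,j+1)$ with $w_j=i$. The permutations $\tau_1,\tau_1,\tau_2,\tau_2,\tau_3,\tau_3$ have product $1$, generate a transitive group, and contain $2k-2$ transpositions in all. They are therefore the monodromy of a covering of genus $0$ of the required kind. Equivalent coverings give isomorphic edge-coloured paths, so their words agree up to reversal.
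\end{proof}

\subsection{Coverings of the Klein orbifold}
Let $K$ be the union of the 21 reflection lines of the simple group $G_{168}\subset{\rm PGL}_3(\C)$, and let $M$ be its image in $\proj/G_{168}$. By~\cite[Theorems 2 and 3]{deraux}, the surface $\proj/G_{168}$, with weight $4$ on $M$, is $X_\Gamma$ for the non-arithmetic lattice $\Gamma=\mathcal S(4,\bar\sigma_4)$ of~\cite{dpp}. By Lemma~\ref{lifting}, the orbifold $(\proj,2K)$ is uniformized by $\ball$ with a non-arithmetic lattice.

In suitable coordinates the lines of $K$ are orthogonal to the vectors obtained by permutations and sign changes from $(2,0,0)$, $(0,\theta,\theta)$ and $(1,1,\bar\theta)$, where $\theta=(-1+\sqrt{-7})/2$, see~\cite{elkies}. In particular $K$ contains the nine lines
$$
xyz(x^2-y^2)(y^2-z^2)(z^2-x^2)=0.
$$
Put $X=z+x$, $Y=z-x$, $Z=-z-y$. Seven of these lines are then
$$
XYZ(X+Y)(X+Z)(Y+Z)(X+Y+Z)=0.
$$
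Lift $(\proj,2K)$ along $[X:Y:Z]\mapsto[X^2:Y^2:Z^2]$. We obtain an orbifold $(\proj,2K_1)$ with $\deg K_1=36$ and $\kappa=15$; let $\Gamma_1$ be its lattice. The curve $K_1$ contains the conic $Q:X^2+Y^2+Z^2=0$ and its six tangents
$$
(X^2+Y^2)(X^2+Z^2)(Y^2+Z^2)=0.
$$

\medskip\noindent\textbf{Proof of Theorem~\ref{second}(i).}
Apply Lemma~\ref{words} to the six contact points. By Lemmas~\ref{lifting} and~\ref{sym}, for each of the resulting maps $\beta$ the orbifold $(\proj,2K_1)$ lifts along $\beta^{(2)}$, giving a plane lattice $\Gamma_\beta\subset\Gamma_1$. The components of its locus have weight $2$ and $\kappa=15k$, so $d=30k+6$.

Suppose that $\Gamma_\beta$ and $\Gamma_{\beta'}$ are conjugate in $\Gamma_1$. Then $\beta^{(2)}=\beta'^{(2)}\circ\alpha$ for an automorphism $\alpha$ of $\proj$. For both maps, $Q$ is the only unramified component over $Q$. So $\alpha(Q)=Q$, and restriction to $Q$ shows that $\beta$ and $\beta'$ are equivalent.

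An element $g\in\PU(2,1)$ with $g\Gamma_\beta g^{-1}\subset\Gamma_1$ lies in the commensurator of $\Gamma_1$. Since $\Gamma_1$ is non-arithmetic, it has finite index $n_0$ in its commensurator by Margulis' theorem~\cite[Chapter IX]{margulis}. The $\Gamma_1$-conjugacy class of $g\Gamma_\beta g^{-1}$ depends only on the coset $\Gamma_1g$. Hence we obtain at least $2^{k-2}/n_0$ non-isomorphic orbifolds. \hfill\qed

\subsection{Coverings of $\mathcal A(4;4,4,4)$}
This orbifold is supported on a conic $Q$ and three of its tangents, all of weight $4$, so $\kappa=3/4$. It is uniformized by $\ball$ with an arithmetic lattice; this goes back to Holzapfel, see~\cite[Section 3.1]{uludag}.

\begin{proposition}\label{arithlower}
For $k\geq2$ one has $\Nar(6k+5)\geq2^{k-2}/24$.
\end{proposition}
\begin{proof}
Let $\delta:\pline\to\pline$ be the Galois covering with group $(\mathbb Z/2)^2$ branched at the three contact points. Apply Lemma~\ref{words} to its six critical points. Each map $\gamma:=\delta\circ\beta$ is branched exactly over the contact points, with local degrees $2$ and $4$ over them. So $\mathcal A(4;4,4,4)$ lifts along $\gamma^{(2)}$. The new locus consists of $Q$ with weight $4$, and of $R_\gamma$ and some tangents of $Q$ with weight $2$. Since $\kappa=3k$, it has degree $6k+5$.

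An isomorphism between the liftings for $\gamma$ and $\gamma'$ preserves $Q$, so it is $\alpha^{(2)}$ for a M\"obius map $\alpha$, and it carries $R_\gamma$ to $R_{\gamma'}$. Thus $\gamma$ and $\gamma'\circ\alpha$ have the same general fibers, and $\gamma=\sigma\circ\gamma'\circ\alpha$ for a M\"obius map $\sigma$ permuting the contact points. It follows that $\beta=\tilde\sigma\circ\beta'\circ\alpha$, where $\tilde\sigma$ is one of the $24$ lifts through $\delta$ of the six possible maps $\sigma$.
\end{proof}

\section{Coverings of a fixed orbifold}\label{fixed}
\begin{proposition}\label{covers}
For every lattice $\Gamma_0$ there is a constant $C'$ such that $\Gamma_0$ contains at most $e^{C'd}$ plane lattices with locus of degree at most $d$.
\end{proposition}
\begin{proof}
All implied constants depend only on $\Gamma_0$. Fix a finite map $h:X_{\Gamma_0}\to\proj$ and a curve $Z=\{\Phi=0\}\subset\proj$ such that $h$ is unbranched off $Z$, and $h^{-1}(Z)$ contains the cusps and all points with non-trivial isotropy. Put $W:=X_{\Gamma_0}\setminus h^{-1}(Z)$.

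Let $\Gamma\subset\Gamma_0$ be as in the statement. It is determined by its preimage $\Pi$ under the surjection $\pi_1(W)\to\Gamma_0$. Viewed as a subgroup of $\pi_1(\proj\setminus Z)$, the group $\Pi$ defines the covering induced by
$$
g:\proj=X_\Gamma\longrightarrow X_{\Gamma_0}\stackrel{h}{\longrightarrow}\proj .
$$
By (\ref{volume}) the degree of $g$ is $O(d^2)$, so $g$ is given by forms of degree $k=O(d)$. The group $\Pi$ has index $k^2$, hence at most $k^2$ conjugates. So it suffices to count the possible conjugacy classes of $\Pi$.

The multiplicities of the components of the divisor of $\Phi\circ g$ are bounded by a constant $J$, since the ramification indices of $X_\Gamma\to X_{\Gamma_0}$ along curves divide the weights of $\Gamma_0$. Restrict $g$ to a general line with affine parameter $t$. This gives polynomials $P_0,P_1,P_2$ in $t$, of degree at most $k$, such that
\begin{equation}\label{factor}
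\Phi(P_0,P_1,P_2)=s\,E_1E_2^2\cdots E_J^J ,
\end{equation}
where $s\neq0$ is a constant, the $E_j$ are monic and $E:=E_1\cdots E_J$ has simple roots. By Zariski's theorem on general line sections, $\Pi$ is conjugate to the image of
\begin{equation}\label{image}
[P_0:P_1:P_2]_*:\pi_1(\C\setminus\{E=0\})\to\pi_1(\proj\setminus Z).
\end{equation}

There are polynomially many choices for $k$ and the degrees of the $E_j$; fix them. Take $s$ and the coefficients of the $P_i$ and $E_j$ as unknowns. Then (\ref{factor}) is a system in $O(d)$ unknowns whose equations have degree at most $\max(\deg\Phi,\,1+J(J+1)/2)$. By B\'ezout's inequality its solution set has $e^{O(d)}$ irreducible components. So the Zariski open subset where $s\neq0$ and $E$ has simple roots has $e^{O(d)}$ connected components. Over this subset the curves $\C\setminus\{E=0\}$ form a locally trivial fibration whose total space maps to $\proj\setminus Z$. Hence the conjugacy class of the image of (\ref{image}) is constant on each connected component.
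\end{proof}

\section{Orbifolds with an arithmetic lattice}\label{arith}
An arithmetic commensurability class contains infinitely many maximal lattices, and there are infinitely many such classes. We show that only finitely many maximal lattices are relevant.

Say that a lattice $\Gamma_0$ has \textit{spectral gap} $\lambda$ if on $Y:=\ball/\Gamma_0$ one has $\int|\nabla u|^2\geq\lambda\int|u-\bar u|^2$ for all locally Lipschitz $u\in L^2(Y)$, where $\bar u$ is the mean of $u$.

\begin{proposition}\label{gap}
For every $\lambda>0$, the lattices which have spectral gap $\lambda$ and contain a plane lattice have bounded covolume.
\end{proposition}
\begin{proof}
Let $\Gamma_0$ have spectral gap $\lambda$ and contain the plane lattice $\Gamma$. The constants $c_1,c_2,M$ below are absolute.

By Gelander's theorem~\cite{gelander} there is a neighbourhood of the identity in $\PU(2,1)$, independent of $\Gamma_0$, which meets $g^{-1}\Gamma_0g$ trivially for a set of cosets $\Gamma_0g$ of at least half the total measure. Hence there is a set $A\subset Y$ with $\vol A\geq\frac12\vol Y$ such that, for $x\in A$, the unit ball about a lift of $x$ maps at most $M$-to-one to $Y$.

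Let $m\geq1$ be an integer with $t:=m/\kappa\leq1/2$. By (\ref{canonical}) the bundle $\pi^*\mathcal O(m)$ carries a $\Gamma$-invariant metric whose curvature is $t$ times that of $K_\ball$. For $F\in H^0(\proj,\mathcal O(m))$ denote by $|F|$ the pointwise norm on $\ball$, and by $\|F\|$ its $L^2$-norm on $\ball/\Gamma$. The latter is finite. Indeed, $F^{q\kappa}$ is an invariant section of $K_\ball^{\otimes qm}$, so Koecher's principle gives $|F|^2=O(y^{3t})$ in a cusp, where $y$ is the horospherical height; and the volume of the cusp is distributed as $y^{-3}dy$. Put
$$
u_F:=\Bigl(\sum_{\gamma\in\Gamma\backslash\Gamma_0}|F|^2\circ\gamma\Bigr)^{1/2}.
$$
The function $u=u_F$ descends to $Y$, and $\int_Yu^2=\|F\|^2$. In the unit ball model centered at any point, $u=|h(z)|(1-|z|^2)^{3t/2}$ for a holomorphic vector-valued function $h$. Hence $u$ is locally Lipschitz and $\Delta u\geq-c_1tu$ weakly. Testing against $\eta^2u$, where $\eta$ is Lipschitz with compact support in $Y$, gives
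\begin{equation}\label{cacc}
\int|\nabla(\eta u)|^2\leq\int|\nabla\eta|^2u^2+c_1t\int\eta^2u^2 .
\end{equation}
Assume from now on that $t\leq t_0:=\min(1/2,\lambda/(100c_1))$.

Letting $\eta\to1$ in (\ref{cacc}) and using the gap, we get $\|u-\bar u\|\leq\|u\|/10$. So the norm of $u$ in $L^2(A)$ is at least $(0.9/\sqrt2-0.1)\|u\|$, and
\begin{equation}\label{mass}
\int_Au_F^2\geq\tfrac14\|F\|^2 .
\end{equation}

Let $R\geq2$ be an integer, let $V_R$ be the volume of a ball of radius $R$ in $\ball$, and suppose that $\vol Y\geq2V_R$. Fix $x\in A$, and let $I(r)$ be the integral of $u^2$ over the ball $D_r\subset Y$ of radius $r$ about $x$. By the Cauchy--Schwarz inequality, a function $\varphi$ vanishing off $D_R$ satisfies $\int|\varphi-\bar\varphi|^2\geq\frac12\int\varphi^2$. For $r\leq R-1$, take in (\ref{cacc}) a 1-Lipschitz function $\eta$ equal to $1$ on $D_r$ and to $0$ off $D_{r+1}$. The gap gives
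$$
\tfrac{\lambda}{4}I(r)\leq I(r+1)-I(r).
$$
The sub-mean value inequality for $|h|^2$ gives $u(x)^2\leq c_2MI(1)$. Therefore
$$
u_F(x)^2\leq\varepsilon\|F\|^2\quad(x\in A),\qquad\varepsilon:=c_2M(1+\lambda/4)^{1-R}.
$$

Let $(F_j)$ be an orthonormal basis of $H^0(\proj,\mathcal O(m))$. It has more than $m^2/2$ elements. At every point of $\ball/\Gamma$ over $A$ one has $\sum|F_j|^2=\max_{\|F\|=1}|F|^2\leq\varepsilon$. By (\ref{mass}) and (\ref{volume}),
$$
\frac{m^2}{8}\leq\sum_j\int_Au_{F_j}^2\leq\varepsilon c_0\kappa^2,
$$
that is, $t^2\leq8c_0\varepsilon$.

Choose $R$, depending only on $\lambda$, so that $8c_0\varepsilon<t_0^2/4$. If $\kappa\geq2/t_0$ we may choose $m$ with $t_0/2\leq t\leq t_0$. The last inequality then fails, so $\vol Y<2V_R$. If $\kappa<2/t_0$, then $\vol Y\leq c_0\kappa^2<4c_0/t_0^2$.
\end{proof}

\begin{corollary}\label{arithupper}
One has $\Nar(d)\leq e^{Cd}$ for an absolute constant $C$.
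\end{corollary}
\begin{proof}
An arithmetic lattice lies in a maximal one, and a maximal arithmetic lattice contains the image of a congruence subgroup~\cite[Proposition 1.4]{bp}. There is a single $\lambda>0$ which is a spectral gap for all congruence lattices of ${\rm SU}(2,1)$, whatever their commensurability class (\cite{bc}; see also~\cite{bs},~\cite{clozel}). A spectral gap is inherited by larger lattices. So, by Proposition~\ref{gap}, the maximal arithmetic lattices containing a plane lattice have bounded covolume. By Wang's theorem~\cite{wang}, lattices of bounded covolume in $\PU(2,1)$ form finitely many conjugacy classes. Apply Proposition~\ref{covers} to a representative of each.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{second}(ii).}
For an arithmetic class this follows from Corollary~\ref{arithupper}. The members of a non-arithmetic class are all conjugate into one lattice, the commensurator, and Proposition~\ref{covers} applies. \hfill\qed

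\section{The uniformizing equation along a line}\label{schles}
We now treat all plane lattices at once. We shall see that the uniformizing differential equation (compare~\cite{yoshida}) depends algebraically on $5d$ parameters, read off along one line.

Let $\Gamma$ be a plane lattice and let $L$ be the tautological line bundle of $\ball\subset\mathbb P(\C^{2,1})$, so that $L^{\otimes3}\simeq K_\ball$. For $X\in\C^3$ over a point of $\proj\setminus|B|$, use (\ref{canonical}) to define $v(X)\in L\subset\C^{2,1}$ by
$$
v(X)^{\otimes3q}=X^{\otimes(-q\kappa)} .
$$
This is a multivalued lift of $\pi^{-1}$, homogeneous of degree $\nu:=-\kappa/3\neq0$, and hence locally biholomorphic. Its branches differ by constant matrices, and its projective monodromy is the natural surjection $\pi_1(\proj\setminus|B|)\to\Gamma$. Let $U$ be the matrix whose columns are the gradients of the components of $v$. Then $\Omega:=dU\cdot U^{-1}$ is single-valued and $d\Omega=\Omega\wedge\Omega$.

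Near a general point of a component of weight $b$, choose coordinates on $\ball$ in which the reflection is $(z_1,z_2)\mapsto(z_1,e^{2\pi i/b}z_2)$. Then $z_1$ and $s:=z_2^b$ are local coordinates on $\proj$, and $v=h\cdot(1,z_1,s^{1/b})$. Here $h^{3q}$ is the ratio of two invariant nowhere vanishing sections, so $h$ is an invertible holomorphic function of $X$. Thus
$$
U=U_0\cdot{\rm diag}(1,1,s^{1/b-1}),
$$
where $U_0$ is holomorphic and invertible, and along $s=0$ its last column is proportional to the gradient of $s$. So $\Omega=A\,ds/s+(\text{holomorphic})$, and the residue $A$ has rank one, trace $b^{-1}-1$, and image spanned by the gradient of $s$.

Take general coordinates and restrict $\Omega$ to $X=(x,y,1)$. Let $f(x,y)$ be the reduced equation of $|B|$, monic in $x$. The coefficients of $\Omega$ on $\C^3$ are homogeneous of degree $-1$ with simple poles along the cone over $|B|$. By Hartogs' theorem,
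\begin{equation}\label{rational}
\Omega=(P_1\,dx+P_2\,dy)/f,
\end{equation}
where $P_1,P_2$ are matrices of polynomials of degree less than $d$.

For small $y$ write $f=\prod_{i=1}^d(x-x_i(y))$, with distinct roots, and put $p_i:=x_i'$. In this section $b_i$ denotes the weight of the branch $x=x_i(y)$. The residue along this branch is
\begin{equation}\label{residue}
A_i=n_im_i,\qquad n_i:=(1,\,-p_i,\,yp_i-x_i)^{T},
\end{equation}
for a non-zero row vector $m_i(y)$. Since $U(x,y,1)=x^{\nu-1}U(1,y/x,1/x)$, the coefficients of $dx$ and $dy$ in $\Omega$ are $(\nu-1)x^{-1}I+O(x^{-2})$ and $O(x^{-1})$ as $x\to\infty$. By Liouville's theorem,
\begin{equation}\label{fuchs}
\Omega=\sum_iA_i\,\frac{dx-p_i\,dy}{x-x_i},\qquad\sum_iA_i=(\nu-1)I .
\end{equation}
Taking residues in $d\Omega=\Omega\wedge\Omega$ gives the Schlesinger equations
$$
A_i'=[M_i,A_i],\qquad M_i:=\sum_{j\neq i}\frac{p_i-p_j}{x_i-x_j}A_j .
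$$
Because of (\ref{residue}), these also determine the motion of the poles. Their first two rows give the closed system
\begin{equation}\label{ode}
\begin{split}
x_i'&=p_i,\qquad p_i'=-(M_in_i)_2-p_i(M_in_i)_1,\\
m_i'&=(M_in_i)_1\,m_i-m_iM_i ,
\end{split}
\end{equation}
where the outer subscripts denote the entries of a column vector.

\begin{proposition}\label{general}
One has $\Nar(d)+\Nna(d)\leq e^{Cd\log d}$ for $d\geq2$, with an absolute constant $C$.
\end{proposition}
\begin{proof}
It suffices to count orbifolds whose locus has degree exactly $d$. By Lemma~\ref{weights} there are $e^{O(d)}$ possible vectors $(b_1,\dots,b_d)$; fix one.

Let $\zeta=(x_i,p_i,m_i;w)\in\C^{5d+1}$ satisfy $w\prod_{i<j}(x_i-x_j)=1$. Solve (\ref{ode}) with these initial values at $y=0$, and form
$$
\prod_i(x-x_i),\qquad\sum_iA_i\prod_{j\neq i}(x-x_j),\qquad-\sum_ip_iA_i\prod_{j\neq i}(x-x_j).
$$
Let $f_\zeta,P_{1,\zeta},P_{2,\zeta}$ be their Taylor polynomials of order $d$ in $y$, and put $\Omega_\zeta:=(P_{1,\zeta}\,dx+P_{2,\zeta}\,dy)/f_\zeta$. With $w$ adjoined, (\ref{ode}) is a polynomial vector field of degree $O(d^2)$. So the coefficients of $f_\zeta,P_{1,\zeta},P_{2,\zeta}$ are polynomials of degree $O(d^3)$ in $\zeta$. Define $S\subset\C^{5d+1}$ by the equation for $w$ and the conditions
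$$
\tr A_i(0)=b_i^{-1}-1,\qquad\sum_iA_i(0)\ \text{is scalar},\qquad d\Omega_\zeta=\Omega_\zeta\wedge\Omega_\zeta .
$$
After clearing the denominator $f_\zeta^2$, these are equations of degree $O(d^3)$. By B\'ezout's inequality $S$ has $e^{O(d\log d)}$ irreducible components.

By (\ref{rational}) and (\ref{fuchs}), a plane lattice $\Gamma$ with the given weights defines a point $\zeta_0\in S$ with $f_{\zeta_0}=f$ and $\Omega_{\zeta_0}=\Omega$. It remains to show that a component of $S$ contains such points for at most two conjugacy classes of lattices.

For $\zeta\in S$ let $\rho_\zeta:\pi_1(\C\setminus\{x_1,\dots,x_d\})\to{\rm PGL}_3(\C)$ be the projective monodromy of the restriction $\sum A_i(0)\,dx/(x-x_i)$ of $\Omega_\zeta$ to $y=0$. The image of $\rho_{\zeta_0}$ is $\Gamma$. By the Zariski--van Kampen theorem and the proof of Lemma~\ref{lifting}, its kernel is normally generated by
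\begin{itemize}
\item[(a)] finitely many loops which are contractible in $\C^2\setminus\{f=0\}$;
\item[(b)] a large circle;
\item[(c)] the powers $\mu_i^{b_i}$ of the meridians of the points $x_i$.
\end{itemize}
Let $\zeta\in S$ be close to $\zeta_0$. The compact discs bounded by the loops (a) are still disjoint from $\{f_\zeta=0\}$, and $\Omega_\zeta$ is flat, so $\rho_\zeta$ kills these loops. It kills (b) because the residue at infinity is scalar. It kills (c) because $A_i(0)$ is diagonalizable with the non-resonant eigenvalues $0,0,b_i^{-1}-1$. Hence $\rho_\zeta$ factors through a small deformation of the inclusion $\Gamma\subset{\rm PGL}_3(\C)$.

Now $H^1(\Gamma,\mathfrak{su}(2,1))=0$ for every lattice of $\PU(2,1)$, by~\cite{weil1} in the cocompact case and by~\cite{gr} otherwise. Complexifying, $H^1(\Gamma,\mathfrak{sl}_3(\C))=0$, so the inclusion is locally rigid in ${\rm PGL}_3(\C)$ by~\cite{weil2}. Thus $\rho_\zeta$ is conjugate to $\rho_{\zeta_0}$ for all $\zeta\in S$ near $\zeta_0$.

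Suppose that a point $\zeta_1$, defined by a plane lattice $\Gamma'$, lies on an irreducible component through $\zeta_0$. The smooth locus of this component is connected and dense. Join a point near $\zeta_0$ to a point near $\zeta_1$ by a path in it, and identify the groups $\pi_1(\C\setminus\{x_1,\dots,x_d\})$ along the path. The functions $\tr\Ad\rho_\zeta(\gamma)$ are holomorphic and constant near the starting point, so they remain constant. Therefore $\Ad\rho_{\zeta_0}$ and $\Ad\rho_{\zeta_1}$ have the same character. They are irreducible, lattices being Zariski dense, so they are equivalent and have the same kernel. Hence $\Gamma\simeq\Gamma'$. By Mostow--Prasad rigidity~\cite{mostow},~\cite{prasad}, $\Gamma'$ is conjugate to $\Gamma$ or to its complex conjugate.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{main}.}
The lower bounds follow from Proposition~\ref{arithlower} and Theorem~\ref{second}(i). The upper bounds are Corollary~\ref{arithupper} and Proposition~\ref{general}. \hfill\qed

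\section{Final remarks}
The orbifolds constructed in Section~\ref{lower} have cusps, as do those of the series in~\cite{uludag}. The upper bounds hold with or without cusps.

The bound $\Nna(d)\leq e^{Cd}$ remains unproved. By Theorem~\ref{second}(ii) it holds if the non-arithmetic plane lattices form finitely many commensurability classes. By Proposition~\ref{gap} and Wang's theorem, this finiteness is equivalent to a uniform spectral gap for their commensurators. In particular, faster than exponential growth of $\Nna(d)$ would require infinitely many commensurability classes of non-arithmetic lattices in $\PU(2,1)$. Only finitely many are known; see~\cite{yu} for a recent addition.

\begin{thebibliography}{99}
\bibitem{agol} I. Agol, \textit{Finiteness of arithmetic Kleinian reflection groups}, Proc. ICM Madrid 2006, Vol. II, 951--960.
\bibitem{bhh} G. Barthel, F. Hirzebruch, T. H\"ofer, \textit{Geradenkonfigurationen und algebraische Fl\"achen}, Vieweg, 1987.
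\bibitem{bc} N. Bergeron, L. Clozel, \textit{Spectre automorphe des vari\'et\'es hyperboliques et applications topologiques}, Ast\'erisque 303 (2005).
\bibitem{bp} A. Borel, G. Prasad, \textit{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES 69 (1989).
\bibitem{bs} M. Burger, P. Sarnak, \textit{Ramanujan duals II}, Invent. Math. 106 (1991).
\bibitem{clozel} L. Clozel, \textit{D\'emonstration de la conjecture $\tau$}, Invent. Math. 151 (2003).
\bibitem{deraux} M. Deraux, \textit{Non-arithmetic lattices and the Klein quartic}, J. Reine Angew. Math. 754 (2019); arXiv:1605.03846.
\bibitem{dpp} M. Deraux, J. R. Parker, J. Paupert, \textit{New non-arithmetic complex hyperbolic lattices}, Invent. Math. 203 (2016).
\bibitem{elkies} N. Elkies, \textit{The Klein quartic in number theory}, in: The Eightfold Way, MSRI Publ. 35, 1999.
\bibitem{gr} H. Garland, M. S. Raghunathan, \textit{Fundamental domains for lattices in ($\mathbb R$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970).
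\bibitem{gelander} T. Gelander, \textit{Kazhdan--Margulis theorem for invariant random subgroups}, Adv. Math. 327 (2018).
\bibitem{heintz} J. Heintz, \textit{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983).
\bibitem{kns} R. Kobayashi, S. Nakamura, F. Sakai, \textit{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A 65 (1989).
\bibitem{lmr} D. Long, C. Maclachlan, A. Reid, \textit{Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. 2 (2006).
\bibitem{margulis} G. A. Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{mok} N. Mok, \textit{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, Progr. Math. 296, Birkh\"auser, 2012.
\bibitem{mostow} G. D. Mostow, \textit{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, 1973.
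\bibitem{prasad} G. Prasad, \textit{Strong rigidity of $\mathbb Q$-rank 1 lattices}, Invent. Math. 21 (1973).
\bibitem{tan} C. Tan, \textit{The complex projective plane as a ball quotient}, arXiv:2607.18710.
\bibitem{ueda} T. Ueda, \textit{Complex dynamical systems on projective spaces}, in: Chaotic Dynamical Systems, World Scientific, 1993.
\bibitem{uludag} A. M. Uluda\u g, \textit{Covering relations between ball-quotient orbifolds}, Math. Ann. 328 (2004); arXiv:math/0304412.
\bibitem{wang} H.-C. Wang, \textit{Topics on totally discontinuous groups}, in: Symmetric Spaces, Dekker, 1972.
\bibitem{weil1} A. Weil, \textit{On discrete subgroups of Lie groups II}, Ann. of Math. 75 (1962).
\bibitem{weil2} A. Weil, \textit{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964).
\bibitem{yoshida} M. Yoshida, \textit{Fuchsian differential equations}, Vieweg, 1987.
\bibitem{yu} C. Yu, \textit{A nonarithmetic lattice from a mirror in the Couwenberg--Heckman--Looijenga construction}, arXiv:2611.00270.
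\end{thebibliography}
\end{document}
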